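\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbf T}
\newcommand{\TFM}{\mathbf T^{\mathrm{FM}}}
\newcommand{\X}{\mathsf X}
\newcommand{\Y}{\mathsf Y}
\newcommand{\KMat}{K(R\text{\rm-Mat})}
\newcommand{\KReal}{K(R\text{\rm-Real})}
\newcommand{\KConf}{K(R\text{\rm-Conf})}
\newcommand{\tors}[1]{#1_{\rm tors}}
\newcommand{\proj}[1]{#1_{\rm proj}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Par}{Par}
\DeclareMathOperator{\Ser}{Ser}
\DeclareMathOperator{\tp}{top}

\newtheorem{theorem}{Theorem}[section]
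\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{The Tutte-Grothendieck ring beyond Dedekind domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fink and Moci found the universal deletion-contraction invariant of matroids over a Dedekind domain. We find the universal invariant of vector configurations, and of realizable matroids, over every integral domain. Over a Pr\"ufer domain it is given by the formula of Fink and Moci, and over any other domain that formula fails to be universal. We prove universality for all finitely presented matroids, realizable or not, over a class of Pr\"ufer domains which includes valuation rings and all Pr\"ufer domains of dimension one or of finite character. We also construct duality, up to projective summands, over every commutative ring.
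\end{abstract}
\maketitle

\section{Introduction}

A list of vectors in a module $N$ over a commutative ring $R$ determines one quotient of $N$ for each sublist. Fink and Moci \cite{FM} axiomatized such systems of modules under the name of \emph{matroids over $R$}. Classical, quasi-arithmetic and valuated matroids arise from them when $R$ is a field, $\Z$, or a discrete valuation ring.

The Tutte polynomial of a classical matroid is its class in the Tutte-Grothendieck ring \cite{Br}, and so every deletion-contraction invariant factors through it. For a Dedekind domain $R$, Fink and Moci construct a dual matroid $M^*$, and their Theorem~7.1 states that
\begin{equation}\label{eq:FM}
\TFM_M=\sum_{A\subseteq E}\X^{M(A)}\,\Y^{M^*(E\setminus A)}
\end{equation}
has the same universal property. Here $\X^N$ and $\Y^N$ are the bases of two copies of the monoid ring of modules under direct sum. They ask over which rings duality exists \cite[Question~4.1]{FM}, and they expect that Pr\"ufer domains can replace Dedekind domains throughout their theory \cite[Remark~5.10]{FM}.

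Some of the theory has since been carried further. The structure of matroids over a valuation ring is described in \cite{FM2}. Borz\`i and Martino \cite{BM} define a Tutte polynomial over any domain and prove a deletion-contraction formula for it. The universal Tutte characters of \cite{DFM} concern a different recurrence, which is weighted and is imposed at loops and coloops too. For classical matroids, the Tutte-Grothendieck ring has been lifted to a $K$-theory spectrum \cite{GL,CD}. To our knowledge the ring itself has not been computed outside the Dedekind case.

In this paper we compute it for vector configurations over an arbitrary domain. A sublist $A$ gives a map $R^A\to N$, and the universal invariant records its cokernel, its kernel, and the class in $\Ext^2$ which joins them. Over a Pr\"ufer domain the last datum vanishes, and what remains is \eqref{eq:FM}.

The natural goal is then the statement that \eqref{eq:FM} is universal exactly when $R$ is Pr\"ufer. We prove this for realizable matroids. For all matroids we prove that the Pr\"ufer condition is necessary, and that it is sufficient under a hypothesis (H) on the proper quotients of $R$. This hypothesis holds for valuation rings of any rank and for Pr\"ufer domains of dimension one or of finite character, in particular for Dedekind domains. We do not know whether (H) can be removed. Our proof does not use the Dedekind case, and it repairs a step in the original argument (Remark~\ref{rem:gap}).

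Section~\ref{sec:defs} contains the definitions. In Section~\ref{sec:duality} we construct duality up to projective summands over every commutative ring (Theorem~\ref{th:dual}), and exactly over local rings and Pr\"ufer domains. In Section~\ref{sec:conf} we compute the Tutte-Grothendieck rings of configurations and of realizable matroids over any domain (Theorem~\ref{th:conf}, Corollary~\ref{cor:real}). Section~\ref{sec:Pruefer} treats Pr\"ufer domains (Theorem~\ref{th:Pruefer}) and the converse (Proposition~\ref{p:converse}). It ends with a Pr\"ufer domain over which the local-global principle of \cite{FM} is false (Example~\ref{ex:localglobal}).

\section{Matroids and configurations}\label{sec:defs}

Rings are commutative and ground sets are finite. We write f.g.\ and f.p.\ for finitely generated and finitely presented, $N^\vee$ for $\Hom(N,R)$, and $Ab$ for $A\cup\{b\}$. As in \cite{FM2}, the modules of a matroid are required to be f.p., which is no restriction over a Noetherian ring.

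\begin{definition}[\cite{FM}]
A \emph{matroid over $R$} on $E$ assigns to each $A\subseteq E$ the isomorphism class of a f.p.\ module $M(A)$, subject to the following axiom.
\begin{itemize}
\item[(M)] If $D\subseteq E\setminus A$ and $|D|\le2$, there are elements $x_e\in M(A)$, for $e\in D$, such that $M(A)/(x_e:e\in D')\cong M(A\cup D')$ for all $D'\subseteq D$.
\end{itemize}
\end{definition}

Minors and direct sums are given by $(M\setminus a)(A)=M(A)$, $(M/a)(A)=M(Aa)$ and $(M\oplus M')(A\amalg A')=M(A)\oplus M'(A')$. The matroid on the empty set with module $N$ is denoted $\emptyset_N$. A matroid is \emph{essential} if $M(E)$ has no nonzero projective summand.

A \emph{configuration} $X=(N;E)$ is a f.p.\ module $N$ with a family of vectors $(x_e)_{e\in E}$. We write $N/A$ for $N/(x_e:e\in A)$. The configuration \emph{realizes} the matroid $M_X(A)=N/A$. Its minors are $X\setminus a=(N;E\setminus a)$ and $X/a=(N/a;E\setminus a)$, and direct sums are formed in the obvious way. By (M), every matroid on at most two elements is realizable.

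We will need two elementary facts. The first is a form of \cite[Lemma~2.5]{FM}, and the second goes back to Fitting.

\begin{lemma}\label{lem:split}
Let $P$ be a projective quotient of $M(E)$ which can be cancelled from direct sums of f.p.\ modules. Then $M=M_0\oplus\emptyset_P$ for a matroid $M_0$.
\end{lemma}

\begin{proof}
Each $M(A)$ surjects onto $P$, so $M(A)\cong M_0(A)\oplus P$ for a unique $M_0(A)$. The vectors in (M) lie in the kernel of a surjection $M(A)\to M(A\cup D)\to P$, and there they verify (M) for $M_0$.
\end{proof}

\begin{lemma}\label{lem:Fitting}
Let $d:R^q\to R^p$ and $d':R^{q'}\to R^{p'}$ have isomorphic cokernels.
\begin{enumerate}
\item[(a)] An automorphism of $R^{p+p'}$ carries $\im d\oplus R^{p'}$ onto $\im d'\oplus R^p$.
\item[(b)] $\coker(d^\vee)\oplus R^{p+q'}\cong\coker(d'^\vee)\oplus R^{p'+q}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi,\pi'$ be the maps onto the common cokernel, and write $\pi'=\pi h$. The automorphism $(y,y')\mapsto(y+hy',y')$ carries $\ker(\pi,\pi')$ onto $\im d\oplus R^{p'}$. Symmetry gives (a). Thus, after a change of basis, $D=d\oplus1_{p'}$ and $D'=d'\oplus1_p$ have the same image. The matrix $(D\ D')$ is then column equivalent to both $(D\ 0)$ and $(0\ D')$, and transposing gives (b).
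\end{proof}

Now let $R$ be a domain. The words rank, independent, basis, loop, circuit and so on will refer to what is obtained by tensoring with $\Frac(R)$. For a matroid $M$ this is the \emph{generic matroid}, the classical matroid with rank function $\rk M(\emptyset)-\rk M(A)$. We call $M$, or a configuration realizing it, \emph{full} if $M(E)$ is torsion. Following \cite{DM}, a full matroid or configuration is a \emph{molecule} if each of its elements is a loop or a coloop.

\begin{definition}
The \emph{Tutte-Grothendieck ring} $\KMat$ is the abelian group with a generator $[M]$ for each full matroid with nonempty ground set, up to relabelling, and relations
\[[M]=[M\setminus a]+[M/a]\qquad\text{($a$ neither a loop nor a coloop).}\]
The product is induced by direct sum, and no unit is adjoined. The rings $\KReal$ and $\KConf$ are defined in the same way from full realizable matroids and from isomorphism classes of full configurations.
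\end{definition}

Each of these groups is generated by molecules. There are natural maps $\KConf\twoheadrightarrow\KReal\to\KMat$. Over a Pr\"ufer domain full and essential are equivalent, so for Dedekind domains $\KMat$ is the ring of \cite{FM}.

\section{Duality}\label{sec:duality}

Let $R$ be any commutative ring. The dual in \cite{FM} is obtained by transposing presentations, so its modules are Auslander-Bridger transposes \cite{AB}. A transpose is only determined up to projective summands, and the point of this section is that this ambiguity can be made uniform in $A$. Write $M\simeq M'$ if $M\oplus\emptyset_P=M'\oplus\emptyset_{P'}$ for some f.g.\ projective $P,P'$.

Call a system of presentations $d_A:R^{q_A}\to R^{p_A}$ of the modules $M(A)$ \emph{balanced} if $q_A-p_A-|A|$ does not depend on $A$. Any system can be balanced by adding zero columns.

\begin{theorem}\label{th:dual}
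Let $M$ be a matroid over a commutative ring $R$, with a balanced system $(d_A)$. For all large $k$, the modules
\[M^\dagger(E\setminus A)=\coker(d_A^\vee)\oplus R^k\]
form a matroid over $R$. This construction induces an involution on $\simeq$-classes which exchanges deletion with contraction and commutes with direct sums and base change. If $M$ is realizable, then $M^\dagger$ can be chosen realizable.

If $R$ is local, each $\simeq$-class contains exactly one essential matroid, so duality is an involution on essential matroids.
\end{theorem}

\begin{proof}
Given $A$ and $D$ as in (M), lift the vectors $x_e$ to $R^{p_A}$. For $D'\subseteq D$, let $d_{A,D'}$ be $d_A$ with the lifts indexed by $D'$ appended as columns. It presents $M(A\cup D')$, with the same excess of columns over rows as $d_{A\cup D'}$. By Lemma~\ref{lem:Fitting}(b),
\[M^\dagger(E\setminus(A\cup D'))\cong\coker(d_{A,D'}^\vee)\oplus R^k\]
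for large $k$. Now $\coker(d_{A,D'}^\vee)$ is the quotient of $\coker(d_{A,D}^\vee)$ by the dual basis vectors indexed by $D\setminus D'$. This is axiom (M) for $M^\dagger$ at the pair $(E\setminus(A\cup D),D)$. There are finitely many pairs, so one $k$ serves for all. If $M$ is realizable, we can obtain every $d_A$ from $d_\emptyset$ by appending lifts of the realizing vectors, and then the dual basis vectors realize $M^\dagger$.

By Lemma~\ref{lem:Fitting}(b) again, the $\simeq$-class of $M^\dagger$ does not depend on the balanced system. Balanced systems induce balanced systems on minors, direct sums and base changes, which gives the stated compatibilities. A presentation of a projective module splits, so its transpose has projective cokernel. Hence the construction respects $\simeq$. Finally the maps $d_A^\vee$, with $k$ zero rows added, form a balanced system for $M^\dagger$, and transposing them returns $M$.

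Over a local ring, f.g.\ projective modules are free and can be cancelled \cite{Ev}. Lemma~\ref{lem:split} then gives an essential representative, and cancellation shows that it is unique.
\end{proof}

\subsection{Pr\"ufer domains}
A domain is \emph{Pr\"ufer} if every nonzero f.g.\ ideal is invertible; it is enough to require this of ideals with two generators. We recall some standard facts about such a domain $R$, for which see \cite{FS}.

Every f.g.\ torsion-free module is projective, and is a direct sum of invertible ideals. So a f.p.\ module $N$ is the direct sum of its torsion submodule $\tors N$ and a projective module $\proj N$, and it has a resolution $0\to P_1\to P_0\to N\to 0$ by f.g.\ projectives. Kernels of maps between f.p.\ modules are f.p. For a f.p.\ torsion module $T$ we have $\Ext^1(\Ext^1(T,R),R)\cong T$. Its zeroth Fitting ideal $\Fitt(T)$ is invertible, and is multiplicative in short exact sequences.

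Say that a configuration $X=(N;E)$ \emph{follows} $M$ along an ordering of $E$ if $N/A\cong M(A)$ for every initial segment $A$. Such an $X$ exists: lift to $M(\emptyset)$ the vectors provided by (M), one after another. Using (M) once with $|D|=2$, we can make $X$ follow $M$ along two orderings which differ by an adjacent transposition.

\begin{proposition}\label{p:dual}
Let $M$ be a full matroid over a Pr\"ufer domain. Let $(N;E)$ follow $M$ along an ordering with initial segment $A$. Then the projective module $Z_M(A)=\ker(R^A\to N)$ depends, up to isomorphism, only on $M$ and $A$. The modules
\[M^*(E\setminus A)=\Ext^1(M(A),R)\oplus Z_M(A)^\vee\]
form a full matroid, which is realizable if $M$ is. We have $M^{**}=M$ and $(M\oplus M')^*=M^*\oplus M'^*$. If $a$ is neither a loop nor a coloop, then $(M\setminus a)^*=M^*/a$ and $(M/a)^*=M^*\setminus a$.
\end{proposition}

\begin{proof}
Let $A_i$ be the $i$th initial segment, and $I_i$ the annihilator of the $i$th vector in $N/A_{i-1}$. The kernel of $R^A\to N$ is filtered by the projective modules $I_1,\dots,I_{|A|}$, so it is their direct sum. If the rank drops at step $i$ then $I_i=0$. Otherwise
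\[I_i=\Fitt(\tors{M(A_{i-1})})\,\Fitt(\tors{M(A_i)})^{-1}.\]
So the kernel depends only on the modules $M(A_i)$. An adjacent transposition within $A$ does not change it, because one configuration follows $M$ along both orderings. Thus $Z_M(A)$ is well defined.

Suppose first that $M=M_X$. Resolve $N$ by $P_1\hookrightarrow P_0$ and lift the vectors to $P_0$. This gives maps $d_A:P_1\oplus R^A\to P_0$ with kernel $Z_M(A)$ and cokernel $N/A$. The image of $d_A$ is projective, so $\coker(d_A^\vee)\cong M^*(E\setminus A)$. Hence the dual basis vectors of $R^E$ realize $M^*$ in $\coker(d_E^\vee)$. Since $X$ is full, $d_E^\vee$ is injective, and so the module of relations among the vectors indexed by $E\setminus A$ is
\[Z_{M^*}(E\setminus A)\cong\{\lambda\in P_0^\vee:\lambda d_A=0\}=(N/A)^\vee.\]
Therefore $M^{**}(A)\cong\tors{(N/A)}\oplus\proj{(N/A)}\cong M(A)$.

In general, if $X$ follows $M$ along an ordering, then the above realization of $M_X^*$ follows $M^*$ along the reversed ordering. Applying this to pairs of adjacent orderings proves (M) for $M^*$, and applying it twice proves $M^{**}=M$. The module $M^*(E)$ is torsion. The remaining claims follow from the definition, since $Z_{M/a}(A)\cong Z_M(Aa)$ when $a$ is not a loop.
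\end{proof}

Over a Dedekind domain this is the dual of \cite[Section~4]{FM}. Also $M^*\simeq M^\dagger$, since using a free presentation of $M(\emptyset)$ in place of a resolution adds one fixed projective summand to every $\ker d_A$.

\section{The Tutte-Grothendieck ring of configurations}\label{sec:conf}

In this section $R$ is an arbitrary domain. Our answer involves two monoids.

Let $\Gamma(R)$ be the monoid of f.g.\ torsion-free modules under direct sum, where $\Omega$ is identified with $\Omega\oplus R$. A f.p.\ module $N$ has a class $\gamma(N)\in\Gamma(R)$, that of the kernel of any surjection $R^m\to N$. It is well defined by Lemma~\ref{lem:Fitting}(a). If $A$ is an independent family in $N$, then $\gamma(N/A)=\gamma(N)$.

\begin{definition}
The \emph{type} $\tau(N;A)$ of a configuration, not necessarily full, is the isomorphism class of the triple $(Q,Z,\eta)$, where
\[0\to Z\to R^A\to N\to Q\to0\]
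is exact and $\eta\in\Ext^2(Q,Z)$ is the class of this sequence. Types form a monoid $\mc C(R)$ under direct sum.
\end{definition}

Write $u^\tau$ and $v^\gamma$ for the bases of the monoid rings $\Z[\mc C(R)]$ and $\Z[\Gamma(R)]$.

\begin{theorem}\label{th:conf}
For every domain $R$ there is an exact sequence
\[0\longrightarrow\KConf\stackrel{\T}{\longrightarrow}\Z[\mc C(R)]\stackrel{\varepsilon}{\longrightarrow}\Z[\Gamma(R)]\longrightarrow0,\]
in which both maps are multiplicative and are given by
\[\T_{(N;E)}=\sum_{A\subseteq E}u^{\tau(N;A)},\qquad
\varepsilon(u^{\tau(N;A)})=(-1)^{\rk N-|A|}\,v^{\gamma(N)}.\]
\end{theorem}

Over a field a type is a pair of dimensions, the corank and the nullity, and $\T$ is the corank-nullity form of the Tutte polynomial. In higher dimension the class $\eta$ cannot be omitted.

\begin{example}
Let $R=k[s,t]$ for a field $k$, and $\mf m=(s,t)$. The vectors $(1,0)\in(R/\mf m)^2$ and $s\in R/(s^2,t)$ both have $Q=R/\mf m$ and $Z=\mf m$. Their types differ, because $\mf m\oplus\mf m$ and $(s^2,t)$ differ in $\Gamma(R)$, as one sees by applying $\Ext^1(-,R)$.
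\end{example}

We will prove injectivity by constructing a left inverse of $\T$. Each monomial $u^\tau$ is an alternating sum of invariants of minors of a molecule, and we show that the corresponding sum of classes depends only on $\tau$. One of these minors is empty and so has no class. The main work, in Lemmas~\ref{lem:coboundary} and~\ref{lem:empty}, is to supply a substitute for it.

\begin{lemma}\label{lem:types}\
\begin{enumerate}
\item[(a)] If $a\in A$ is not a loop, then $\tau(N;A)=\tau(N/a;A\setminus a)$.
\item[(b)] If $\tau(N;A)=\tau(N';A')$, there is a configuration $(W;A\amalg A')$ in which $A$ and $A'$ are each independent, with $(W/A';A)\cong(N;A)$ and $(W/A;A')\cong(N';A')$. In particular $\gamma(N)=\gamma(N')$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), the complex $R^A\to N$ surjects onto the complex $R^{A\setminus a}\to N/a$, and the kernel $R\to Rx_a$ is acyclic.

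For (b), identify the two triples with $(Q,Z,\eta)$. Choose a surjection $G\to Q$ from a f.g.\ free module, with kernel $\Omega_0$, and lift it to $N$ and to $N'$. The f.g.\ module $\Omega=\ker(G\oplus R^A\to N)$ is an extension of $\Omega_0$ by $Z$. Its class corresponds to $\eta$, up to a universal sign, under $\Ext^1(\Omega_0,Z)\cong\Ext^2(Q,Z)$. The same holds for $\ker(G\oplus R^{A'}\to N')$, so we may identify this kernel with $\Omega$, compatibly with the maps to $G$. Take $W=\coker(\Omega\to G\oplus R^A\oplus R^{A'})$, with the images of the standard basis vectors. The two contractions are as required. The family $A'$ is independent because $\Omega\to G\oplus R^A$ is injective, and symmetrically for $A$.
\end{proof}

By (a), $\T$ respects the deletion-contraction relations. By (b) and the equality $\rk N-|A|=\rk Q-\rk Z$, the map $\varepsilon$ is well defined. Both are clearly multiplicative.

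The next lemma concerns parallel and series pairs. Identities of this kind govern the existence of parametrized Tutte polynomials \cite{Za,BR,ET}. Let $X$ be full. If $\{a,b\}$ is a circuit, respectively a cocircuit, put
\begin{align*}
\Par(X)&=\big([X/a]-[X/a\setminus b]\big)-\big([X/b]-[X/b\setminus a]\big),\\
\Ser(X)&=\big([X\setminus a]-[X\setminus a/b]\big)-\big([X\setminus b]-[X\setminus b/a]\big).
\end{align*}
If $\{a,b\}$ is both, then deletion-contraction at $a$ and at $b$ gives
\begin{equation}\label{eq:PS}
\Par(X)+\Ser(X)=0.
\end{equation}

\begin{lemma}\label{lem:pairs}
If $X$ has at least three elements, then $\Par(X)$ and $\Ser(X)$ vanish in $\KConf$ whenever they are defined.
\end{lemma}

\begin{proof}
If $\{a,b\}$ is a circuit and not a cocircuit, then
\[[X]=[X/a]+[X\setminus a/b]+[X\setminus a\setminus b].\]
Subtracting the same equation with $a$ and $b$ exchanged gives $\Par(X)=0$. If $\{a,b\}$ is a cocircuit and not a circuit, the equation $[X]=[X\setminus a]+[X/a\setminus b]+[X/a/b]$ gives $\Ser(X)=0$ in the same way.

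Suppose $\{a,b\}$ is both, and let $d$ be a third element. By \eqref{eq:PS} we need only show that one of the two expressions vanishes.

If $d$ is not a loop, form $X^+$ by adding the vector $x_c=x_a+x_d$. In both $X^+$ and $X^+/c$ the pair $\{a,b\}$ is a circuit and not a cocircuit. In each of the four minors occurring in $\Par(X^+)$, the element $c$ is parallel to $d$, so it is neither a loop nor a coloop. Hence $\Par(X)=\Par(X^+)-\Par(X^+/c)=0$.

If $d$ is a loop, form $X^+$ in $N\oplus R$ from the vectors $(x_b,1)$ and $(x_d,1)$, the vectors $(x_e,0)$ for $e\ne b,d$, and a new vector $x_c=(0,1)$. Then $X^+/c=X$. In both $X^+$ and $X^+\setminus c$ the pair $\{a,b\}$ is a cocircuit and not a circuit. Again $c$ is parallel to $d$ in the four relevant minors, so $\Ser(X)=\Ser(X^+)-\Ser(X^+\setminus c)=0$.
\end{proof}

\begin{lemma}\label{lem:coboundary}
Let $\beta$ be a function, with values in an abelian group, on isomorphism classes of configurations $(N;A)$ with $A$ independent. Suppose that
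\begin{equation}\label{eq:additive}
\beta(N;A\amalg A')=\beta(N;A)+\beta(N/A;A').
\end{equation}
Then there is a function $\theta$ on isomorphism classes of f.p.\ modules such that $\beta(N;A)=\theta(N)-\theta(N/A)$.
\end{lemma}

\begin{proof}
Let $\iota:\Omega\to R^m$ and $\iota':\Omega\to R^{m'}$ be embeddings of a f.g.\ module. Let $W$ be the cokernel of $(\iota,\iota'):\Omega\to R^m\oplus R^{m'}$, and let $U,U'$ be the images of the two standard bases. Each is independent, with $W/U'=\coker\iota$ and $W/U=\coker\iota'$. Put
\[\delta(\iota,\iota')=\beta(W;U)-\beta(W;U').\]
Clearly $\delta(\iota\alpha,\iota'\alpha)=\delta(\iota,\iota')$ for any isomorphism $\alpha$ onto $\Omega$. We establish five more properties.

(1) \emph{We have $\delta(\iota,\iota')+\delta(\iota',\iota'')=\delta(\iota,\iota'')$.} In $W_3=\coker(\iota,\iota',\iota'')$, equation \eqref{eq:additive} gives $\delta(\iota,\iota')=\beta(W_3;U\amalg U'')-\beta(W_3;U'\amalg U'')$. The claim follows from this and the two analogous formulas.

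(2) \emph{We have $\delta(\iota\oplus1,\iota'\oplus1)=\delta(\iota,\iota')$, where $1$ is the identity of $R$.} The module $W$ is replaced by $W\oplus R$, and $U$ and $U'$ acquire the vectors $(0,1)$ and $(0,-1)$. These differ by an automorphism, so \eqref{eq:additive} gives the claim.

(3) \emph{If $\coker\iota\cong\coker\iota'$, and $\iota'=g\iota$ and $\iota=h\iota'$ for some matrices $g,h$, then $\delta(\iota,\iota')=0$.} Comparing ranks, $m=m'$. The map $(y,y')\mapsto(y,y'-gy)$ identifies $(W;U')$ with the standard basis of the second summand of $\coker\iota\oplus R^m$. Symmetrically, $(W;U)$ is identified with that of $\coker\iota'\oplus R^m$. So $(W;U)\cong(W;U')$.

(4) \emph{If $\alpha$ is an automorphism of $\Omega$, then $\delta(\iota,\iota\alpha)=0$.} By (1),
\[\delta(\iota',\iota'\alpha)=\delta(\iota',\iota)+\delta(\iota,\iota\alpha)+\delta(\iota\alpha,\iota'\alpha)=\delta(\iota,\iota\alpha),\]
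so we may use any embedding $\iota'$ we like. By the Cayley-Hamilton theorem, $\alpha$ and $\alpha^{-1}$ are integral over $R$. Hence $R[\alpha,\alpha^{-1}]$ is spanned over $R$ by finitely many endomorphisms $\alpha_1=1,\alpha_2,\dots,\alpha_n$. Take $\iota'=(\iota\alpha_1,\dots,\iota\alpha_n)$. Then $\iota'\alpha=g\iota'$ and $\iota'\alpha^{-1}=h\iota'$ for some matrices $g,h$. As $\iota'$ and $\iota'\alpha$ have the same image, (3) applies.

(5) \emph{If $\coker\iota\cong\coker\iota'$, then $\delta(\iota,\iota')=0$.} Again $m=m'$. By Lemma~\ref{lem:Fitting}(a), $\iota'\oplus1_m=g(\iota\oplus1_m)\alpha$ for automorphisms $g$ and $\alpha$. Now use (1)--(4).

For each $\gamma\in\Gamma(R)$ fix a representative $\Omega_\gamma$ and an embedding $\iota_\gamma$ of it in a f.g.\ free module. If $\gamma(N)=\gamma$, then $N$ is the cokernel of an embedding $\iota$ of some $\Omega_\gamma\oplus R^k$. Put $\theta(N)=\delta(\iota,\iota_\gamma\oplus1_k)$. By (1), (2) and (5) this is well defined, and
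\[\delta(\iota,\iota')=\theta(\coker\iota)-\theta(\coker\iota')\]
for any two embeddings of the same module.

Finally, given $(N;A)$, choose a surjection $R^m\to N$, and let $(\iota,\lambda)$ be the inclusion of $\Omega=\ker(R^m\oplus R^A\to N)$. Since $A$ is independent, $\iota$ is injective, and its cokernel is $N/A$. The module $W=\coker(\iota,\lambda,\iota)$ contains three families $U_1,A,U_2$, and it has an automorphism which fixes $A$ and exchanges $U_1$ with $U_2$. Therefore
\begin{align*}
\theta(N)-\theta(N/A)&=\beta(W;U_1\amalg A)-\beta(W;U_2)\\
&=\beta(W;U_2\amalg A)-\beta(W;U_2)=\beta(N;A).\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:empty}
One can assign an element $[(T;\emptyset)]\in\KConf$ to the isomorphism class of each f.p.\ torsion module $T$ so that Lemma~\ref{lem:pairs} also holds for configurations with two elements.
\end{lemma}

\begin{proof}
Let $A$ be independent in $N$. Complete it to a basis $A\amalg B$, let $X=(N;A\amalg B)$, and put
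\[\beta(N;A)=\sum_{S\subseteq A\amalg B,\ A\not\subseteq S}(-1)^{|A|+|B|-|S|}\,[X/S].\]
No empty configuration occurs in this sum. We claim that it is independent of $B$. By basis exchange, it suffices to replace one $b\in B$ by a new vector $b'$. Then $\{b,b'\}$ is a cocircuit of $X^+=(N;A\amalg Bb')$. Pairing the term of $S$ with that of $Sb$, we find that the two sums differ by a signed sum of the elements $\Ser(X^+/S)$, where $b,b'\notin S$ and $A\not\subseteq S$. Each such $X^+/S$ has at least three elements, so Lemma~\ref{lem:pairs} proves the claim.

Splitting the sum for $\beta(N;A\amalg A')$ according to whether $S$ contains $A$ gives \eqref{eq:additive}. Let $\theta$ be as in Lemma~\ref{lem:coboundary}, and set $[(T;\emptyset)]=\theta(T)$.

If $\{a,b\}$ is a circuit or a cocircuit of the full configuration $X=(N;\{a,b\})$, then $N$ has rank one and $\{a,b\}$ is both. Since $\beta(N;b)=-[X\setminus a]$,
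\[[X\setminus a]-[X\setminus a/b]=-\beta(N;b)-\theta(N/b)=-\theta(N).\]
This is symmetric in $a$ and $b$, so $\Ser(X)=0$. By \eqref{eq:PS}, $\Par(X)=0$ as well.
\end{proof}

Fix such an assignment. For a molecule $X=(N;B\amalg L)$, possibly empty, with coloops $B$ and loops $L$, define $\tp(X)=\tau(N;L)$ and
\[\langle X\rangle=\sum_{S\subseteq B,\ V\subseteq L}(-1)^{|S|+|V|}\,[X/S\setminus V]\in\KConf.\]
Every type $\tau(N;A)$ has the form $\tp(X)$: contract a maximal independent subset of $A$, and then append a basis.

\begin{lemma}\label{lem:top}
The element $\langle X\rangle$ depends only on $\tp(X)$.
\end{lemma}

\begin{proof}
First, it does not depend on the basis $B$. Suppose we exchange $b\in B$ for $b'$, and let $X^+$ be $X$ with $b'$ added. Then $\langle X\rangle$ changes by a signed sum of the elements $\Ser(X^+/S\setminus V)$ for the cocircuit $\{b,b'\}$, where $S\subseteq B\setminus b$ and $V\subseteq L$. These vanish by Lemmas~\ref{lem:pairs} and~\ref{lem:empty}.

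Now let $X'$ be a molecule with loops $L'$ and $\tp(X')=\tp(X)$. Take $(W;L\amalg L')$ from Lemma~\ref{lem:types}(b). Each of the independent families $L,L'$ is torsion modulo the other, so both are bases of the classical matroid on $L\amalg L'$. Choose $B''$ completing either to a basis of $W$, and let $Y=(W;L\amalg L'\amalg B'')$. For each basis $J$ of $L\amalg L'$, the contraction $Y/J$ is a molecule with coloops $B''$. By the first paragraph, $\langle Y/L'\rangle=\langle X\rangle$ and $\langle Y/L\rangle=\langle X'\rangle$.

It remains to compare two adjacent bases $J_0a$ and $J_0b$. The pair $\{a,b\}$ is a circuit of $Y/J_0$, and
\[\langle Y/J_0a\rangle-\langle Y/J_0b\rangle=\sum_{S,V}(-1)^{|S|+|V|}\Par(Y/J_0/S\setminus V)=0,\]
where $S\subseteq B''$ and $V\subseteq(L\amalg L')\setminus J_0ab$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:conf}]
For a molecule $X$, Lemma~\ref{lem:types}(a) and M\"obius inversion give
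\begin{equation}\label{eq:Moebius}
\T_X=\sum_{S,V}u^{\tp(X/S\setminus V)},\qquad
u^{\tp(X)}=\sum_{S,V}(-1)^{|S|+|V|}\,\T_{X/S\setminus V}.
\end{equation}
Here $S\subseteq B$ and $V\subseteq L$, and the formula defining $\T$ is applied to empty configurations too. By Lemma~\ref{lem:top} there is an additive map $\kappa:\Z[\mc C(R)]\to\KConf$ with $\kappa(u^{\tp(X)})=\langle X\rangle$. For a nonempty molecule,
\[\kappa(\T_X)=\sum_{S,V}\langle X/S\setminus V\rangle=[X].\]
Molecules generate $\KConf$, so $\T$ is injective.

We have $\varepsilon\T=0$ because $\sum_{A\subseteq E}(-1)^{|A|}=0$ for nonempty $E$. For a torsion module $T$, abbreviate $u^{(T,0,0)}$ to $u^T$, so that $\varepsilon(u^T)=v^{\gamma(T)}$. Every f.g.\ torsion-free module embeds in a free module of the same rank, so $\varepsilon$ is surjective. By \eqref{eq:Moebius}, every monomial is congruent to some $\pm u^T$ modulo $\im\T$.

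To finish, we show that $u^T\equiv u^{T'}$ if $\gamma(T)=\gamma(T')$. In this case $T$ and $T'$ are cokernels of two embeddings $\iota,\iota'$ of one module. So they are the quotients of $W=\coker(\iota,\iota')$ by two bases. By basis exchange we may assume that $T=N/x$ and $T'=N/y$, where $N$ has rank one. Then $u^T-u^{T'}=\T_{(N;x)}-\T_{(N;y)}$.
\end{proof}

To pass to realizable matroids, let $\approx$ be the equivalence relation on $\mc C(R)$ generated by setting $\tp(X)\approx\tp(X')$ whenever the molecules $X$ and $X'$ realize the same matroid. It is compatible with direct sums.

\begin{corollary}\label{cor:real}
For every domain $R$, the maps $\T$ and $\varepsilon$ induce an exact sequence
\[0\to\KReal\to\Z[\mc C(R)/{\approx}]\to\Z[\Gamma(R)]\to0.\]
\end{corollary}

\begin{proof}
The kernel of $\KConf\to\KReal$ is spanned by the differences $[X]-[X']$ with $M_X=M_{X'}$. Applying deletion-contraction to both terms, we may take $X$ and $X'$ to be molecules. Corresponding minors realize the same matroid, and corresponding empty minors are isomorphic. So by \eqref{eq:Moebius}, $\T$ maps this kernel onto the span of the $u^\tau-u^{\tau'}$ with $\tau\approx\tau'$.
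\end{proof}

\section{The Tutte-Grothendieck ring over a Pr\"ufer domain}\label{sec:Pruefer}

Let $R$ be a Pr\"ufer domain. By Proposition~\ref{p:dual}, formula \eqref{eq:FM} defines a ring homomorphism $\TFM$ on $\KMat$, and $[M]\mapsto[M^*]$ defines an automorphism of $\KMat$.

Recall that a ring has \emph{stable range one} if, whenever $a$ and $b$ generate the unit ideal, some $a+rb$ is a unit. Our hypothesis for nonrealizable matroids is the following.
\begin{itemize}
\item[(H)] For every nonzero $f\in R$, the ring $R/fR$ has stable range one, and $P/fP\cong R/fR$ for every projective $R$-module $P$ of rank one.
\end{itemize}
The second clause is a form of the $1\frac12$-generator property of \cite{HL}. Semilocal rings and zero-dimensional rings have stable range one and trivial Picard group. So (H) holds if $R$ has dimension at most one. It also holds if $R$ has \emph{finite character}, meaning that each nonzero element lies in finitely many maximal ideals, and this includes all valuation rings. B\'ezout domains of stable range one give further examples.

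\begin{theorem}\label{th:Pruefer}
Let $R$ be a Pr\"ufer domain.
\begin{enumerate}
\item[(a)] We have $\KConf\cong\KReal$, and $\TFM$ is injective on this ring.
\item[(b)] Let $\Lambda$ be the span of the monomials $\X^Q\,\Y^{\Ext^1(Q,R)\oplus Z^\vee}$, with $Q$ f.p.\ and $Z$ f.g.\ projective. The image under $\TFM$ of both $\KReal$ and $\KMat$ is the kernel of the map $\Lambda\to\Z[K_0(R)/\langle[R]\rangle]$ which sends this monomial to $(-1)^{\rk Q+\rk Z}v^{[Z]-[Q]}$.
\item[(c)] If $R$ satisfies {\rm(H)}, then $\KMat\cong\KReal$. Hence $\TFM$ is injective on $\KMat$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (a) and (b)]
Since f.p.\ modules have projective dimension at most one, every type has the form $(Q,Z,0)$ with $Z$ f.g.\ projective. Every such pair occurs: embed $Z$ in some $R^A$ and take $N=Q\oplus R^A/Z$. Sending $u^{(Q,Z,0)}$ to $\X^Q\Y^{\Ext^1(Q,R)\oplus Z^\vee}$ is an isomorphism $\Z[\mc C(R)]\to\Lambda$, because $Z$ is the dual of the second exponent. It carries $\T_X$ to $\TFM_{M_X}$. So by Theorem~\ref{th:conf} the composite $\KConf\twoheadrightarrow\KReal\to\Lambda$ is injective, which proves (a).

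We have $\Gamma(R)=K_0(R)/\langle[R]\rangle$, and there $\gamma(N)=-[N]=[Z]-[Q]$. So the map in (b) is $\varepsilon$, and its kernel is the image of $\KReal$. For any $M$, the term of $\TFM_M$ indexed by $A$ corresponds to the type of some $|A|$ vectors in $M(\emptyset)$. Hence $\varepsilon(\TFM_M)=0$ too.
\end{proof}

For (c) we must express a nonrealizable molecule in terms of simpler matroids. As in \cite{FM}, we do so by exhibiting it as a minor of a larger matroid. The element we add behaves like a highly divisible vector in general position. It is a global variant of the generic extension over a valuation ring in \cite[Section~3]{FM2}.

Say that a map is an isomorphism \emph{along} an ideal $\mf a$ if it is one after localizing at each maximal ideal containing $\mf a$. Under (H), for rank one projectives $P,P'$ and any $\mf a\ne0$, there is a map $P\to P'$ which is an isomorphism along $\mf a$: apply (H) to $\Hom(P,P')$ and a nonzero element of $\mf a$. In particular $P$ and $P'$ are isomorphic to comaximal ideals, so $P\oplus P'\cong R\oplus(P\otimes P')$. Thus f.g.\ projective modules are classified by rank and determinant, and they can be cancelled from direct sums of f.p.\ modules.

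\begin{proposition}\label{p:extension}
Let $R$ be a Pr\"ufer domain satisfying {\rm(H)} which is not a field. Let $M$ be a molecule on $E$ whose set of coloops is $B=\{1,\dots,r\}$, with $r\ge2$. There is a matroid $M'$ on $E\amalg\{g\}$ such that $M'\setminus g=M$, the set $Bg$ is a circuit, and $M'\setminus1$ is the direct sum of full matroids on $E\setminus1$ and on $\{g\}$.
\end{proposition}

\begin{proof}
\emph{The construction.} Choose a nonzero nonunit $f$ which kills every $\tors{M(A)}$. For $k\in B$ let $P_k=\proj{M(E\setminus k)}$, which has rank one. Choose a nonzero $p_1\in fP_1$. Given $p_k$, put $\mf a_k=\Ann(P_k/Rp_k)$. If $k<r$, choose $\phi_k:P_k\to P_{k+1}$ which is an isomorphism along $\mf a_k$, and put $p_{k+1}=\phi_k(p_k)$. Then each $p_k$ is a nonzero element of $fP_k$, and
\[fR\supseteq\mf a_1\supseteq\dots\supseteq\mf a_r\ne0.\]
For $k\le l$ let $\phi_{kl}:P_k\to P_l$ be the composite. It is an isomorphism along $\mf a_k$. It is also an isomorphism at each maximal ideal not containing $\mf a_r$, since $p_l$ generates $P_l$ there. Finally choose maps $\lambda_k:P_k\to R$ which are isomorphisms along $\mf a_r$.

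If $B\not\subseteq A$, let $k=k(A)=\min(B\setminus A)$. Call $z\in M(A)$ \emph{good} if $z=s(p_k)$ for a split injection $s:P_k\to M(A)$. Good elements exist because $M(A)$ surjects onto $P_k$. If $B\subseteq A$, call only $z=0$ good. Define
\[M'(A)=M(A),\qquad M'(Ag)=M(A)/Rz\quad\text{with $z$ good}.\]
By cancellation, this does not depend on $z$. We have $\rk M'(Ag)=\max(|B\setminus A|-1,0)$, which says that $Bg$ is a circuit. By Lemma~\ref{lem:split}, $M\setminus1=M_0\oplus\emptyset_{P_1}$ with $M_0$ full. Then $M'\setminus1$ is the direct sum of $M_0$ and the matroid realized by $p_1\in P_1$.

It remains to verify (M). Fix $A\subseteq E$ and $D\subseteq E\setminus A$ with $|D|\le2$. Let $N=M(A)$, with vectors $x_e$, $e\in D$, as in (M). In the first two cases below we find one $z\in N$ whose image in $N/D'$ is good for every $D'\subseteq D$. This verifies (M) for $M'$ at $(Ag,D)$, and also at $(A,Dg)$ when $|D|\le1$. In the third case $|D|=2$, and we verify (M) at $(Ag,D)$ directly. We will use that a map from a projective module lifts along a surjection, and that any lift of a split injection is a split injection.

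\smallskip
\emph{Case 1: $B\not\subseteq A\cup D$.} Let $l=k(A\cup D)$, and choose $s_0:P_l\to N$ which induces a split injection into $N/D$. With $e$ running over $D\cap B$, put
\[z=s_0(p_l)+\sum_{e<l}\lambda_e(p_e)\,x_e.\]
Let $D'\subseteq D$ and $k=k(A\cup D')$. The $e$ with $e<k$ lie in $D'$, so $z$ and $s(p_k)$ have the same image in $N/D'$, where
\[s=s_0\phi_{kl}+\sum_{k\le e<l}x_e\,\lambda_e\phi_{ke}.\]
If $k=l$, then $s=s_0$ and we are done. Otherwise $k\in D\setminus D'$. It suffices to show that $s$ splits in the further quotient $N'=N/(D\setminus k)$, where it equals $s_0\phi_{kl}+x_k\lambda_k$. This can be checked at each maximal ideal $\mf m$.

If $\phi_{kl}$ is an isomorphism at $\mf m$, then $s$ splits there even in $N'/x_k=N/D$. If not, then $f\notin\mf m$ and $\mf a_r\subseteq\mf m$. So $N'_{\mf m}$ and $(N'/x_k)_{\mf m}$ are free, with ranks differing by one, and therefore $x_k$ is nonzero modulo $\mf m$. Modulo $\mf m$ we have $s=x_k\lambda_k\ne0$, so $s$ splits at $\mf m$.

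\smallskip
\emph{Case 2: $B\subseteq A\cup D$ and $|B\setminus A|\le1$.} If $B\subseteq A$, take $z=0$. If $B\setminus A=\{b\}$, take $z=s(p_b)$, where $s:P_b\to N$ induces a split injection into $N/(D\setminus b)$. When $b\in D'$, the module $N/D'$ is killed by $f$, so the image of $z$ is zero, as required.

\smallskip
\emph{Case 3: $D=B\setminus A=\{b,c\}$ with $b<c$.} Write $x=x_b$, $y=x_c$, $\mf a=\mf a_b$ and $\phi=\phi_{bc}$. The module $N$ has rank two. There are surjections $\ell_b:N\to P_b$ killing $y$, and $\ell_c:N\to P_c$ killing $x$. Since $f$ kills $N/(x,y)$, the elements $\ell_b(x)$ and $\ell_c(y)$ generate $P_b$ and $P_c$ at each maximal ideal $\mf m\not\supseteq\mf a$.

We claim that $\ell_b$ has a section $s$ such that $\psi=\ell_cs$ is an isomorphism along $\mf a$. As $s$ varies, $\ell_cs$ runs over a coset of a submodule of $H=\Hom(P_b,P_c)$. This coset generates $H$, because $\Hom(P_b,N)\to H$ is surjective. Modulo a nonzero element of $\mf a$, the module $H$ is free of rank one over a ring of stable range one. So the coset contains a generator modulo this element, which proves the claim.

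Let $\bar N=N/Rs(p_b)$ and $T=\tors{M(Ab)}$. Then
\begin{gather*}
\bar N\cong M'(Ag),\qquad \bar N/y\cong M'(Acg),\qquad \bar N/(x,y)\cong M'(Abcg),\\
\bar N/x\cong T\oplus P_c/R\psi(p_b),\qquad\text{whereas}\qquad M'(Abg)\cong T\oplus P_c/R\phi(p_b).
\end{gather*}
We correct the discrepancy by rescaling $x$.

Let $\Sigma=1+\mf a$. The maximal ideals of $\Sigma^{-1}R$ come from those of $R$ containing $\mf a$, and localizing at $\Sigma$ does not change a module killed by $\mf a$. In particular it does not change $\tors{\bar N}$, so $\bar N\subseteq\Sigma^{-1}\bar N$. Both $\phi$ and $\psi$ are isomorphisms along $\mf a$, so $\phi=\nu\psi$ for a unit $\nu$ of $\Sigma^{-1}R$. Put $x'=\nu x$.

To see that $x'\in\bar N$, it is enough to check locally that its projective component lies in $\proj{\bar N}$. This is clear at $\mf m\supseteq\mf a$. The map $\mu=\ell_c-\psi\ell_b$ kills $s(P_b)$, so it induces a map $\proj{\bar N}\to P_c$. This is an isomorphism at each $\mf m\not\supseteq\mf a$, since $\mu(y)=\ell_c(y)$. As $\mu(x')=-\phi\ell_b(x)$ lies in $P_c$, we conclude that $x'\in\bar N$.

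The module $\bar N/y$ is killed by $\mf a$, so $x$ and $x'$ generate the same submodule of it. Hence $\bar N/(x',y)\cong M'(Abcg)$. Next,
\[\Sigma^{-1}(\bar N/x')=\Sigma^{-1}(\bar N/x)\cong T\oplus P_b/Rp_b,\]
and this module is killed by $\mf a$. Localization and $\mu$ give a map
\[\bar N/x'\longrightarrow(T\oplus P_b/Rp_b)\oplus\coker\phi.\]
At $\mf m\supseteq\mf a$ the first component is an isomorphism and $\coker\phi$ vanishes. At any other $\mf m$ the first summand vanishes, and the second component is an isomorphism because $\mu(x')$ generates $\im\phi$ there. So the map is an isomorphism. The same local check shows that $T\oplus P_c/R\phi(p_b)$ is isomorphic to the same target. Thus $\bar N/x'\cong M'(Abg)$, and the vectors $x',y\in\bar N$ verify (M) at $(Ag,D)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:Pruefer}(c)]
By (a), $\KReal$ embeds in $\KMat$ as a subring $K'$, and $K'$ is stable under duality. We show that $[M]\in K'$ by induction on $|E|$. If $|E|\le2$, then $M$ is realizable. If $M$ is not a molecule, apply deletion-contraction. Over a field every molecule is realizable, so assume that $R$ is not a field.

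A molecule with at least three elements has two coloops or two loops. After dualizing we may assume that it has two coloops. Let $M'$ be as in Proposition~\ref{p:extension}. The elements $1$ and $g$ lie in a circuit of size at least three, so we may expand $[M']$ at these two elements in either order:
\[[M]+[M'/g\setminus1]+[M'/g/1]=[M']=[M'\setminus1]+[M'/1\setminus g]+[M'/1/g].\]
The class $[M'\setminus1]$ is a product of two classes of matroids with fewer elements than $M$. The four terms involving a contraction also have fewer elements. Hence $[M]\in K'$.
\end{proof}

\begin{remark}\label{rem:gap}
The corresponding step in the arXiv version of \cite{FM}, Lemma~7.8(c), adds an element parallel to a single coloop. The system of modules defined there need not be a matroid. For the molecule realized by $(1,2)$ and $(1,0)$ in $\Z^2$, its contraction by the new element has the modules $\Z\oplus C$, $\Z$, $C$ and $\Z/2$, with $C$ finite cyclic. In a realization, one vector would generate $C$ and the other would have first coordinate $\pm1$, making the last module zero. Theorem~\ref{th:Pruefer} shows that Theorem~7.1 of \cite{FM} is nevertheless true.
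\end{remark}

\subsection{The role of the hypotheses}
By Theorem~\ref{th:dual}, formula \eqref{eq:FM} can be written down over any domain once duals are chosen. The normalization of \cite{FM} is to take them essential, and over a local ring this determines them. With this normalization, Theorem~\ref{th:Pruefer}(a) extends to no further domain.

\begin{proposition}\label{p:converse}
Let $R$ be a domain which is not Pr\"ufer. There is a combination of realizable matroids, equipped with essential duals, which is nonzero in $\KMat$ and on which \eqref{eq:FM} vanishes.
\end{proposition}

\begin{proof}
Let $I=(a,b)$ be a nonzero ideal which is not invertible. Let $M_1,M_2,M_3,M_4$ be the one-element matroids realized by $1\in R/I$, by $b\in R/aR$, by $1\in R/aR$, and by $0\in0$. Let $W=R^2/R(a,b)$. This module has rank one and its torsion-free quotient is isomorphic to $I$, so it has no nonzero projective summand. Transposing the obvious presentations therefore gives essential duals, and \eqref{eq:FM} takes the values
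\[\X^{R/I}\Y^W+\Y^{R^2},\qquad(\X\Y)^{R/aR}+\X^{R/I}\Y^W,\qquad(\X\Y)^{R/aR}+\Y^R,\qquad1+\Y^R.\]
So it vanishes on $[M_1]-[M_2]+[M_3]-[M_4\oplus M_4]+[M_4]$. The number of bases of the generic matroid is a deletion-contraction invariant, and it takes the value $1$ on this element.
\end{proof}

Over a Dedekind domain, auxiliary matroids can be built one prime at a time. Indeed, by \cite[Proposition~6.2]{FM}, four modules form a two-element matroid if they do so at every maximal ideal and the four required surjections with cyclic kernel exist separately. This fails over Pr\"ufer domains, so the expectation in \cite[Remark~5.10]{FM} does not hold in its entirety.

\begin{example}\label{ex:localglobal}
Let $R=\Z+t\,\Q[\![t]\!]$. This is a B\'ezout domain whose maximal ideals are the $pR$ for $p$ prime, and whose units are the series with constant term $\pm1$. Put
\[M(\emptyset)=R\oplus R/tR,\qquad M(1)=M(2)=R/t^2R,\qquad M(12)=R/4tR.\]
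The four surjections exist separately. At $pR$, the vectors $(t,1)$ and $(wt,1)$ realize $M$, where $w=5$ for $p=2$ and $w=-1$ for odd $p$.

Suppose that $x=(x_1,x_2)$ satisfies $M(\emptyset)/x\cong R/t^2R$. Comparing Fitting ideals gives $x_1\in tR^\times$ and $(x_1,x_2,t)=R$, so $x_2$ is a unit. Thus, up to scaling, a global realization would consist of $(wt,1)$ and $(w't,1)$ with $w,w'\in R^\times$. The quotient by both is $R/t(t,w-w')$. The constant term of $w-w'$ is $0$ or $\pm2$, so $(t,w-w')\ne4R$. Hence $M$ is not a matroid over $R$.
\end{example}

Parts (a) and (b) of Theorem~\ref{th:Pruefer} apply to this ring, but it does not satisfy (H). We have not been able to decide the following.

\begin{question}
Is $\TFM$ injective on $\KMat$ for every Pr\"ufer domain $R$? By Theorem~\ref{th:Pruefer}(a,b), this is equivalent to asking whether the classes of realizable matroids span $\KMat$.
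\end{question}

\begin{thebibliography}{99}

\bibitem{AB} M.~Auslander and M.~Bridger, \emph{Stable module theory}, Mem. Amer. Math. Soc. 94 (1969).

\bibitem{BR} B.~Bollob\'as and O.~Riordan, \emph{A Tutte polynomial for coloured graphs}, Combin. Probab. Comput. 8 (1999).

\bibitem{BM} A.~Borz\`i and I.~Martino, \emph{Set of independencies and Tutte polynomial of matroids over a domain}, arXiv:1909.00332.

\bibitem{Br} T.~Brylawski, \emph{The Tutte-Grothendieck ring}, Algebra Universalis 2 (1972).

\bibitem{CD} L.~Caputi and S.~Di Trani, \emph{On the K-theory of matroids with Tutte coverings}, arXiv:2603.18288.

\bibitem{DM} M.~D'Adderio and L.~Moci, \emph{Arithmetic matroids, Tutte polynomial, and toric arrangements}, arXiv:1105.3220.

\bibitem{DFM} C.~Dupont, A.~Fink and L.~Moci, \emph{Universal Tutte characters via combinatorial coalgebras}, arXiv:1711.09028.

\bibitem{ET} J.~Ellis-Monaghan and L.~Traldi, \emph{Parametrized Tutte polynomials of graphs and matroids}, Combin. Probab. Comput. 15 (2006).

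\bibitem{Ev} E.~G.~Evans, \emph{Krull-Schmidt and cancellation over local rings}, Pacific J. Math. 46 (1973).

\bibitem{FM} A.~Fink and L.~Moci, \emph{Matroids over a ring}, J. Eur. Math. Soc. 18 (2016), 681--731. Numbering follows arXiv:1209.6571.

\bibitem{FM2} A.~Fink and L.~Moci, \emph{Polyhedra and parameter spaces for matroids over valuation rings}, arXiv:1707.01026.

\bibitem{FS} L.~Fuchs and L.~Salce, \emph{Modules over non-Noetherian domains}, Math. Surveys Monogr. 84, Amer. Math. Soc., 2001.

\bibitem{GL} M.~Gomez Lopez, \emph{Realizing the Tutte polynomial as a cut-and-paste K-theoretic invariant}, arXiv:2501.12250.

\bibitem{HL} R.~C.~Heitmann and L.~S.~Levy, \emph{$1\frac12$ and $2$ generator ideals in Pr\"ufer domains}, Rocky Mountain J. Math. 5 (1975).

\bibitem{Za} T.~Zaslavsky, \emph{Strong Tutte functions of matroids and graphs}, Trans. Amer. Math. Soc. 334 (1992).

\end{thebibliography}

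\end{document}
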